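\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\proj}{proj}
\newcommand{\Kb}{K^{\mathrm b}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}

\title{Derived equivalences of generalized Schur algebras\\ and Turner doubles}
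\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent\textbf{Abstract.}
Let $A$ and $B$ be derived-equivalent finite-dimensional algebras over an
arbitrary field. We prove that, for $n\geq d$, their generalized Schur
algebras $S^A(n,d)$ and $S^B(n,d)$ are derived equivalent, and so are their
Turner doubles. Both statements follow from one theorem on lax monoidal
functors of finite degree. For Schur algebras, a tilting module of projective
dimension $\ell$ lifts to an explicit tilting module of projective dimension
at most $d\ell$. This extends the fixed-source realization of centralizer
matrix algebras to polynomial representations of centralizer groups. We also
show that every $p$-block of weight $w$ of a symmetric group is derived
equivalent to the Turner double of a triangular matrix algebra. This double
has the group algebra of $N_{\Sigma_p}(C_p)\wr\Sigma_w$ as an idempotent
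truncation, and no assumption on the defect group is needed.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 16E35, 20G43; Secondary 16G10, 18G31, 20C30.

\smallskip
\noindent\textbf{Keywords.}
derived equivalence; tilting module; generalized Schur algebra; Turner double;
centralizer matrix algebra; block of a symmetric group.\par}

\section{Introduction}\label{sec:intro}

Let $R$ be a field and let $A$ be a finite-dimensional $R$-algebra. Write
$\Gamma^dV=(V^{\otimes d})^{\Sigma_d}$ for the $d$th divided power of a vector
space $V$, and $A^*$ for the dual bimodule of $A$. The \emph{generalized Schur
algebra} and the \emph{Turner double} of $A$ are
$$
 S^A(n,d)=\Gamma^dM_n(A),\qquad
 D^A(n,d)=\bigoplus_{a+b=d}\Gamma^aM_n(A)\otimes\Sym^bM_n(A^*)
$$
(see \cite{TurnerRock,EKdoubles}). The product of the double is recalled in
Example~\ref{ex:constructions}. The algebra $S^R(n,d)$ is the classical Schur
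algebra, and $D^A(1,1)$ is the trivial extension $A\ltimes A^*$.

Li and Xi \cite{LiXi} classified the centralizer matrix algebras
$S_m(c,R)=\{a\in M_m(R)\mid ac=ca\}$ up to derived equivalence. Hu, Ma, Zhang
and Zhao \cite{HMZZ} then showed that any two algebras in one class are linked
by a single tilting module of projective dimension at most one. For
$A=S_m(c,R)$, the algebras $S^A(n,d)$ are the centralizer algebras that govern
the polynomial representations of centralizer groups, and $S^A(n,1)$ is Morita
equivalent to $A$. The results of \cite{LiXi,HMZZ} therefore concern the first
degree of a question that can be asked for every algebra.

We call it the \emph{lifting problem}: does a derived equivalence between $A$
and $B$ give one between their Schur algebras, and between their doubles? Can
it be induced by a tilting module whenever the given equivalence is? The
difficulty is that $\Gamma^d$ is not additive. In positive characteristic, the
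invariants in the $d$th tensor power of a complex are not even homotopy
invariant. Our main result answers the problem for all finite-dimensional
algebras.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be derived-equivalent algebras, and let $n\geq d\geq1$.
\begin{enumerate}
\item[\textup{(1)}] $S^A(n,d)$ and $S^B(n,d)$ are derived equivalent.
\item[\textup{(2)}] $D^A(n,d)$ and $D^B(n,d)$ are derived equivalent.
\item[\textup{(3)}] Suppose that $B\simeq\End_A(L)$ for a tilting $A$-module
$L$ of projective dimension at most $\ell$. Then $\Gamma^d\Hom_A(A^n,L^n)$ is a
tilting $S^A(n,d)$-module of projective dimension at most $d\ell$, with
endomorphism algebra $S^B(n,d)$.
\end{enumerate}
\end{theorem}

For $d=1$, part (2) is Rickard's theorem on trivial extensions
\cite[Theorem~3.1]{RickardStable}. If $d!$ is invertible in $R$, then
$S^A(n,d)$ is Morita equivalent to $A\wr\Sigma_d$, and part (1) reduces to the
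known statement for wreath products (see \cite{Marcus}). Thus the new case is
$0<\operatorname{char}R\leq d$. The closest earlier work in that case is
Turner's \cite{TurnerTilting}, which lifts reflection functors to derived
equivalences of such algebras attached to quivers. Kleshchev and Muth
\cite{KM} study the corresponding lifting problem for quasi-hereditary
structures.

The proof uses only two properties of $\Gamma^d$, namely its finite degree and
its monoidal structure.

\begin{theorem}[see Theorem~\ref{thm:general}]\label{thm:intro-general}
Let $\Phi$ be a lax monoidal functor of degree at most $d$ on
finite-dimensional vector spaces. If $A$ and $B$ are derived equivalent, then
so are $\Phi(M_n(A))$ and $\Phi(M_n(B))$ for every $n\geq d$.
\end{theorem}

The tilting complex is obtained by deriving $\Phi$ in the sense of Dold and
Puppe \cite{DoldPuppe}. Objects that are both simplicial and cosimplicial were
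used for this purpose by Illusie \cite{Illusie}. Our generation argument is
modeled on the extension of polynomial functors from additive to stable
categories in \cite{BGMN}.

The first application extends the realization theorem of \cite{HMZZ} to all
degrees.

\begin{theorem}\label{thm:centralizer}
Let $A$ and $B$ be derived-equivalent centralizer matrix algebras, and let
$n\geq d\geq1$. Then $S^B(n,d)$ is the endomorphism algebra of a tilting
$S^A(n,d)$-module of projective dimension at most $d$.
\end{theorem}

The second application concerns symmetric groups. Let $R$ have characteristic
$p>0$. Let $\Lambda_p$ be the algebra of upper triangular
$(p-1)\times(p-1)$ matrices, and let
$G_p=N_{\Sigma_p}(C_p)\simeq C_p\rtimes C_{p-1}$.

\begin{theorem}\label{thm:blocks}
Let $\mathbf b$ be a block of weight $w\geq1$ of a symmetric group over $R$,
and let $n\geq w$.
\begin{enumerate}
\item[\textup{(1)}] $\mathbf b$ is derived equivalent to $D^\Lambda(n,w)$ for
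every algebra $\Lambda$ derived equivalent to $\Lambda_p$.
\item[\textup{(2)}] There is an idempotent $\xi\in D^{\Lambda_p}(n,w)$ with
$\xi D^{\Lambda_p}(n,w)\xi\simeq R[G_p\wr\Sigma_w]$. If $w<p$, then these two
algebras are Morita equivalent.
\end{enumerate}
\end{theorem}

For $w<p$, this is the known equivalence between $\mathbf b$ and
$R[G_p\wr\Sigma_w]$ behind Brou\'e's conjecture for symmetric groups
\cite{ChuangKessar,ChuangRouquier}. That proof passes from the Brauer line to
the Brauer star $RG_p$ and then takes wreath products. For arbitrary $w$,
Evseev and Kleshchev \cite{EKblocks} proved Turner's conjecture, which
describes $\mathbf b$ by a superalgebra built on the Brauer line.
Theorem~\ref{thm:blocks} starts from their theorem and supplies the passage to
the star in every weight.

Section~\ref{sec:prelim} collects facts on polynomial functors and simplicial
objects. Section~\ref{sec:tilting} proves the general theorem.
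Theorems~\ref{thm:main} and~\ref{thm:centralizer} are deduced in
Section~\ref{sec:schur}, and Theorem~\ref{thm:blocks} is proved in
Section~\ref{sec:blocks}.

Throughout, $k$ denotes either the field $R$ or the ring $\Z$. Algebras are
free of finite rank over $k$, and $k=R$ unless stated otherwise. Modules are
right modules. A \emph{tilting complex} is an object $T$ of $\Kb(\proj A)$ that
generates it as a thick subcategory and satisfies $\Hom(T,T[i])=0$ for
$i\neq0$. By \cite{RickardMorita}, the algebras derived equivalent to $A$ are
exactly the endomorphism algebras of tilting complexes. A \emph{tilting module}
is a module whose projective resolution is a tilting complex.

\section{Preliminaries}\label{sec:prelim}

This section fixes our notation and proves the invariance statement on which
the later computations rest.

\subsection{Polynomial constructions}

\begin{definition}[see \cite{EM}]
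A functor $F$ between additive categories, not assumed to be additive, has
\emph{degree at most $d$} if
$\sum_{I\subseteq\{1,\ldots,d+1\}}(-1)^{|I|}F(f_I)=0$ for all parallel
morphisms $f_1,\ldots,f_{d+1}$. Here $f_I=\sum_{i\in I}f_i$.
\end{definition}

By induction on $m$, there are then integers $c_I$ such that
\begin{equation}\label{eq:poly}
 F(f_1+\cdots+f_m)=\sum_{|I|\leq d}c_IF(f_I).
\end{equation}
Suppose that idempotents split in the target, and let $e_1,\ldots,e_t$ be the
projections of $X_1\oplus\cdots\oplus X_t$. The \emph{cross-effect}
$F(X_1|\cdots|X_t)$ is the image of the idempotent
$\sum_I(-1)^{t-|I|}F(e_I)$. It is a natural direct summand of
$F(X_1\oplus\cdots\oplus X_t)$, and it vanishes if $t>d$ or if some $X_i$ is
zero. For $t=0$ it is $F(0)$. One has $F(X)=F(0)\oplus F(X|\,)$, where
$F(X|\,)$ is the first cross-effect, and
\begin{equation}\label{eq:cross}
 F(X\oplus X'|X_2|\cdots)=F(X|X_2|\cdots)\oplus F(X'|X_2|\cdots)
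 \oplus F(X|X'|X_2|\cdots).
\end{equation}

Let $\cV$ be the monoidal category of nonnegatively graded free $k$-modules of
finite rank, with maps of degree zero. We refer to this grading as the
\emph{internal} grading. Ungraded modules are placed in degree zero.

\begin{definition}
A \emph{polynomial construction of degree at most $d$} is a functor $\Phi$ of
degree at most $d$ from $\cV$ to free $k$-modules of finite rank, with a lax
monoidal structure. The latter consists of natural $k$-linear maps
$\Phi V\otimes\Phi V'\to\Phi(V\otimes V')$ and an element $1\in\Phi(k)$,
subject to associativity and unitality.
\end{definition}

Such a functor sends graded algebras to algebras.

\begin{example}\label{ex:constructions}
The functor $\Gamma^d$ is a polynomial construction. So is
$$
 D^d(V)=\bigoplus_{a+b=d}\Gamma^aV_0\otimes\Sym^bV_1,
$$
with structure maps
$$
 (\xi\otimes v)\otimes(\xi'\otimes v')\longmapsto
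 \sum(\xi_{(1)}\circ\xi'_{(1)})\otimes(v\circ\xi'_{(2)})(\xi_{(2)}\circ v').
$$
The subscripts refer to the coproduct of divided powers. The symbol $\circ$
denotes the natural pairings $\Gamma^aU\otimes\Gamma^aU'\to\Gamma^a(U\otimes U')$,
$\Sym^bU\otimes\Gamma^bU'\to\Sym^b(U\otimes U')$ and the mirror image of the
latter. These pairings are zero in unequal degrees.

To check the axioms, write $*$ for the shuffle product and define
\begin{equation}\label{eq:theta}
 \theta:D^d(V)\longrightarrow(V/V_{\geq2})^{\otimes d},\qquad
 \xi\otimes v_1\cdots v_b\longmapsto\xi*v_1*\cdots*v_b.
\end{equation}
This map carries the structure maps of $D^d$ to the factorwise structure maps
of the tensor power. It is injective over $\Z$. Hence the axioms hold over
$\Z$, and over $R$ by base change. If $A\ltimes A^*$ is graded with $A^*$ in
degree one, then $D^d(M_n(A\ltimes A^*))$ is the Turner double $D^A(n,d)$; see
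\cite[Section~4]{EKdoubles}.
\end{example}

\subsection{Simplicial and mixed objects}

A complex is \emph{connective} if it is bounded and lies in homological degrees
$\geq0$. Let $K$ denote the Dold--Kan functor from such complexes to simplicial
objects, and let $N$ denote normalization. Normalized terms are natural direct
summands of the unnormalized ones. The functors $K$ and $N$ preserve
homotopies, and an arbitrary functor preserves simplicial homotopies (see
\cite{DoldPuppe}). The dual statements hold for cosimplicial objects.

\begin{lemma}[see \cite{DoldPuppe}]\label{lem:bounded}
If $F$ has degree at most $d$ and $X$ lies in degrees $0,\ldots,\ell$, then
$N_m(FKX)=0$ for $m>d\ell$.
\end{lemma}

\begin{proof}
The object $K_mX$ is the sum of the $X_a$ over all monotone surjections
$\eta:[m]\to[a]$ with $a\leq\ell$. The image of the $i$th degeneracy is the sum
of the terms with $\eta(i)=\eta(i+1)$. If $m>d\ell$, any $d$ such surjections
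satisfy this equation for a common $i$. By \eqref{eq:poly}, the identity of
$FK_mX$ is therefore a sum of maps factoring through degeneracies.
\end{proof}

A \emph{mixed object} $\cC=(\cC^r_s)$ is an object that is cosimplicial in $r$
and simplicial in $s$, and whose normalized bicomplex is bounded. Normalization
identifies mixed objects with bounded bicomplexes in the quadrant $r,s\geq0$.
We write $\Tot\cC$ for the total complex of the normalized bicomplex, graded
cohomologically by $r-s$, with the signs of a Hom complex. By
Lemma~\ref{lem:bounded} and its dual, a functor of finite degree sends mixed
objects to mixed objects.

A family $x_m\in\cC^m_m$ is \emph{matching} if every monotone map
$[m]\to[m']$ sends $x_m$ and $x_{m'}$ to the same element of $\cC^{m'}_m$.
Normalizing in both variables turns a matching family into a cocycle of degree
zero in $\Tot\cC$, naturally in $\cC$. For $\cC^r_s=\Hom(X_r,Y_s)$, the
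matching families are the simplicial maps $f:X\to Y$. In this case
$\Tot\cC=\Hom^\bullet(NX,NY)$, and the cocycle of $f$ is $Nf$.

A map of mixed objects is an \emph{elementary equivalence} if it is a homotopy
equivalence on every row of the normalized bicomplex, or on every column.

\begin{proposition}\label{prop:invariance}
Let $F$ be a functor of finite degree from $\cV$ to $k$-modules, and let
$f:\cC\to\cC'$ be a map of mixed objects of $\cV$. Then $\Tot F(f)$ is a
quasi-isomorphism in each of the following cases.
\begin{enumerate}
\item[\textup{(1)}] $f$ is an elementary equivalence.
\item[\textup{(2)}] $k$ is a field and $\Tot f$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By duality, suppose that $f$ is a homotopy equivalence in the simplicial
direction. Then each $f^r:\cC^r\to\cC'^r$ is a simplicial homotopy equivalence,
and so is $F(f^r)$. Passing to normalized summands in $r$, we get
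quasi-isomorphisms on all columns. Boundedness gives the assertion.

(2) We work with normalized bicomplexes. Embed $\cC$ in the cone $\cC''$ of its
identity, formed in the simplicial direction. Then $f$ factors as a
monomorphism $\cC\to\cC'\oplus\cC''$ followed by an elementary equivalence. So
we may assume that $f$ is injective. Its cokernel $Q$ has acyclic total
complex.

Suppose that $Q\neq0$. We claim that $Q$ has a nonzero subbicomplex $Q'$ with
exact rows or exact columns. This is part of the zigzag decomposition of
bicomplexes (see \cite{Stelzig}), and we give the short argument. Fix an
internal degree in which $Q$ is nonzero, and let $t$ be the largest total
degree occurring there. The terms of total degrees $t-1$ and $t$ form a
representation of a quiver of type $A$, with sources in degree $t-1$ and sinks
in degree $t$. Decompose it into interval representations, and choose one that
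contains a sink. The total differential maps onto degree $t$, so this interval
has at least as many sources as sinks. If it has more, delete a source at one
end. We obtain a subbicomplex $Q'$ that is an interval with a source at one end
and a sink at the other. One of the two differentials maps its sources
bijectively to its sinks. This proves the claim.

The inclusion of $\cC$ in the preimage of $Q'$ is an elementary equivalence,
because $k$ is a field. Moreover, $Q/Q'$ has acyclic total complex. Now use (1)
and induction on $\dim Q$.
\end{proof}

\section{Tilting complexes from polynomial constructions}\label{sec:tilting}

In this section, $\Phi$ is a polynomial construction of degree at most $d$, and
$n\geq d\geq1$. Let $A=\bigoplus_{i\geq0}A_i$ be a graded algebra, and set
$$
 E=\Phi(M_n(A)),\qquad \c P=\proj A_0,\qquad
 \cA(X,Y)=\Hom_A(X\otimes_{A_0}A,Y\otimes_{A_0}A)\in\cV
$$
for $X,Y\in\cP$. For complexes over $\cP$, let $\cA^\bullet(X,Y)$ be the
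corresponding Hom complex. We first construct complexes of projective
$E$-modules and prove a generation theorem over $k$. We then compute their
endomorphism algebras over a field.

\subsection{Construction and generation}

Let $\Phi\cA$ be the $k$-linear category with the objects of $\cP$ and with
morphism modules $\Phi\cA(X,Y)$. A morphism $f:X\to Y$ of $\cP$ is the same as
a map $k\to\cA(X,Y)$ in $\cV$. Put $j(f)=\Phi(f)(1)$. This defines a functor
$j:\cP\to\Phi\cA$ of degree at most $d$. By unitality, composition with $j(f)$
is the image under $\Phi$ of composition with $f$.

\begin{lemma}\label{lem:projective}
For $X,Y\in\cP$, the $E$-module $jX:=\Phi\cA(A_0^n,X)$ is finitely generated
and projective, and $\Hom_E(jX,jY)=\Phi\cA(X,Y)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:poly} to the coordinate projections of $A_0^m$. Since
$n\geq d$, the identity of $A_0^m$ in $\Phi\cA$ is a sum of morphisms factoring
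through $A_0^n$. The same holds for its retracts, hence for $X$. As $E$ is the
endomorphism algebra of $A_0^n$ in $\Phi\cA$, Yoneda's lemma gives both
assertions.
\end{proof}

We now regard $j$ as a functor $\cP\to\proj E$. For a connective complex $X$
over $\cP$, define
$$
 JX=N(jKX).
$$
If $X$ lies in degrees $0,\ldots,\ell$, then $JX$ lies in degrees
$0,\ldots,d\ell$ by Lemma~\ref{lem:bounded}. The functor $J$ preserves
homotopies, and Lemma~\ref{lem:projective} gives
\begin{equation}\label{eq:hom}
 \Hom_E^\bullet(JX,JY)=\Tot\Phi\cA(KX,KY).
\end{equation}

\begin{proposition}\label{prop:generation}
If a connective complex $T$ generates $\Kb(\cP)$ as a thick subcategory, then
$J(T^n)$ generates $\Kb(\proj E)$ as a thick subcategory.
\end{proposition}

\begin{proof}
Let $F$ be a possibly unbounded complex of arbitrary $E$-modules such that
$\Hom_E^\bullet(J(T^n),F)$ is acyclic. By \cite{Neeman}, it suffices to show
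that $F$ is acyclic. For connective complexes $X_1,\ldots,X_t$, put
$$
 G_t(X_1,\ldots,X_t)=\Hom_E^\bullet\bigl(N\,j(KX_1|\cdots|KX_t),F\bigr).
$$
This is a direct summand of $\Hom_E^\bullet(J(X_1\oplus\cdots\oplus X_t),F)$,
and it is homotopy invariant in each variable. We prove by descending induction
that $G_t$ is always acyclic. For $t>d$ it is zero. For $t\leq d$, the complex
$G_t(T,\ldots,T)$ is acyclic, since $T^t$ is a retract of $T^n$. This also
settles $t=0$.

Let $1\leq t\leq d$, and assume the assertion for $t+1$. Fix $X_2,\ldots,X_t$
and write $G(X)=G_t(X,X_2,\ldots,X_t)$. A degreewise split exact sequence
$0\to X'\to X\to X''\to0$ gives maps
\begin{equation}\label{eq:three}
 G(X'')\longrightarrow G(X)\longrightarrow G(X')
\end{equation}
with zero composite. Consider them before normalization, in one cosimplicial
degree. By \eqref{eq:cross}, they form the direct sum of a split exact sequence
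and an extra middle term. The extra term is a value of $G_{t+1}$ on objects of
$\cP$, so it is acyclic. Normalization passes to direct summands and leaves
only finitely many cosimplicial degrees. Therefore the total complex of
\eqref{eq:three} is acyclic.

It follows that if two of the terms in \eqref{eq:three} are acyclic, then so is
the third. Applying this to the cone of $\id_X$, we see that $G(X)$ is acyclic
if and only if $G(X[1])$ is. Hence the complexes $X$ for which $G(X[m])$ is
acyclic for $m\gg0$ form a thick subcategory of $\Kb(\cP)$. If it contains $T$,
then $G(X)$ is acyclic for every connective $X$. The same argument applies in
each variable. Starting from $G_t(T,\ldots,T)$ and replacing one argument at a
time, we find that $G_t$ is always acyclic.

Finally, $F=\Hom_E(j(A_0^n),F)=G_0\oplus G_1(A_0^n)$ is acyclic.
\end{proof}

\subsection{Endomorphism algebras}

\begin{proposition}\label{prop:end}
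Let $k=R$, and let $X$ be a connective complex over $\cP$ with
$H^i\cA^\bullet(X,X)=0$ for $i\neq0$. Let $B$ be the graded algebra
$H^0\cA^\bullet(X,X)$. Then, in $\Kb(\proj E)$,
$$
 \Hom(JX,JX[i])=0\quad(i\neq0),\qquad \End(JX)\simeq\Phi(B).
$$
\end{proposition}

\begin{proof}
\emph{Step 1. The action of chain maps.}
For a connective complex $Y$, let $Z(Y,X)\in\cV$ be the space of cocycles of
degree zero in $\cA^\bullet(Y,X)$. The functor $K$ gives linear maps
$\kappa_m:Z(Y,X)\to\cA(K_mY,K_mX)$, compatible with simplicial operators and
with composition. Thus, for $x\in\Phi Z(Y,X)$, the elements $\Phi(\kappa_m)(x)$
form a simplicial map $jKY\to jKX$. Let $\rho(x)\in\Hom(JY,JX)$ be the homotopy
class of its normalization. For a chain map $f:Y'\to Y$ over $\cP$, one has
\begin{equation}\label{eq:natural}
 \rho(\Phi(f^*)x)=\rho(x)\circ Jf.
\end{equation}
Put $Z=Z(X,X)$. Naturality of the monoidal structure shows that
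$\rho:\Phi(Z)\to\End(JX)$ is an algebra homomorphism.

\emph{Step 2. Passage to homotopy classes.}
Let $\pi:Z\to B$ be the projection, and choose a linear section $\sigma$
preserving internal degrees. Let $i_0,i_1:X\to\operatorname{Cyl}X$ be the two
inclusions into the cylinder. The space $Z(\operatorname{Cyl}X,X)$ consists of
pairs of chain maps together with a homotopy between them. Each $z\in Z$ is
homotopic to $\sigma\pi z$, and the homotopy can be chosen linearly in $z$.
This gives a map $\tau:Z\to Z(\operatorname{Cyl}X,X)$ in $\cV$ with
$i_0^*\tau=\id$ and $i_1^*\tau=\sigma\pi$. Since $Ji_0$ and $Ji_1$ are
homotopic, \eqref{eq:natural} yields
$$
 \rho=\rho\,\Phi(i_0^*\tau)=\rho\,\Phi(i_1^*\tau)=\bar\rho\,\Phi(\pi),
 \qquad\text{where }\bar\rho:=\rho\,\Phi(\sigma).
$$
The map $\Phi(\pi)$ is a surjective algebra homomorphism. Hence
$\bar\rho:\Phi(B)\to\End(JX)$ is an algebra homomorphism.

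\emph{Step 3. Comparison with a constant object.}
Suppose that $X$ lies in degrees $0,\ldots,\ell$. Let $\mathcal U$ be the
additive $R$-linear category freely generated by a complex
$U=(U_\ell\to\cdots\to U_0)$. Its morphisms between the $U_i$ are spanned by
the identities and the differentials. Put $\cW=\Hom_{\mathcal U}(KU,KU)$. The
complex $\Tot\cW=\Hom^\bullet(U,U)$ has the $\ell+1$ identities as a basis in
degree zero and the $\ell$ differentials as a basis in degree one. Its
cohomology is $R\cdot\id_U$.

There is a linear functor sending $U$ to $R$ placed in degree zero. It induces
a map $\varepsilon$ from $\cW$ to the constant mixed object $R$. There is also
a linear functor $\lambda:\mathcal U\to\cP$ sending $U$ to $X$. Consider the
maps of mixed objects
$$
 B\xleftarrow{\ \id\otimes\varepsilon\ }B\otimes\cW
 \xrightarrow{\ \beta\ }\cA(KX,KX),\qquad
 \beta(b\otimes f)=K(\sigma b)\circ\lambda(f).
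$$
They send $b\otimes\id_U$ to $b$ and to $\sigma b$, respectively. By
hypothesis, both are therefore quasi-isomorphisms on total complexes.
Proposition~\ref{prop:invariance}(2) and \eqref{eq:hom} give
quasi-isomorphisms
\begin{equation}\label{eq:roof}
 \Phi(B)\longleftarrow\Tot\Phi(B\otimes\cW)\longrightarrow
 \Hom_E^\bullet(JX,JX).
\end{equation}
This proves the vanishing assertion.

Let $\iota_m:B\to B\otimes\cW^m_m$ be the map $b\mapsto b\otimes\id$. For
$x\in\Phi(B)$, the elements $\Phi(\iota_m)(x)$ form a matching family. Its
cocycle is sent to $x$ by the left map in \eqref{eq:roof}, and to a
representative of $\bar\rho(x)$ by the right map. Hence $\bar\rho$ is
bijective.
\end{proof}

\begin{theorem}\label{thm:general}
Let $k=R$, and let $T$ be a connective complex that generates $\Kb(\cP)$ and
satisfies $H^i\cA^\bullet(T,T)=0$ for $i\neq0$. Put $B=H^0\cA^\bullet(T,T)$.
Then $J(T^n)$ is a tilting complex over $\Phi(M_n(A))$ with endomorphism
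algebra $\Phi(M_n(B))$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:generation} to $T$, and
Proposition~\ref{prop:end} to $X=T^n$.
\end{proof}

Every tilting complex becomes connective after a shift. Taking $A=A_0$
therefore proves Theorem~\ref{thm:intro-general}.

\section{Schur algebras, doubles and centralizer matrix algebras}
\label{sec:schur}

We now specialize Theorem~\ref{thm:general} to the two constructions of
Example~\ref{ex:constructions}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a connective tilting complex over $A$ with endomorphism algebra $B$.
Part (1) is Theorem~\ref{thm:general} for $\Phi=\Gamma^d$.

For (2), take $\Phi=D^d$ and the graded algebra $A\ltimes A^*$. Then
$$
 \cA^\bullet(T,T)=\Hom_A^\bullet(T,T)\oplus\Hom_A^\bullet(T,T\otimes_AA^*).
$$
The second summand is naturally dual to the first. Hence the cohomology lies in
degree zero, where it is the graded algebra $B\ltimes B^*$; compare
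\cite[Theorem~3.1]{RickardStable}. Theorem~\ref{thm:general} applies.

For (3), let $T$ be a projective resolution of $L$ of length at most $\ell$.
The augmentation $\Hom_A(A^n,T^n)\to\Hom_A(A^n,L^n)$ is a homotopy equivalence
of complexes of vector spaces. Applying $N\Gamma^dK$ gives a quasi-isomorphism
of $S^A(n,d)$-complexes
$$
 J(T^n)\longrightarrow\Gamma^d\Hom_A(A^n,L^n).
$$
Thus this module has a projective resolution of length at most $d\ell$, and the
resolution is a tilting complex with endomorphism algebra $S^B(n,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centralizer}]
By \cite[Theorem~1.1]{HMZZ}, there is a tilting left $A$-module of projective
dimension at most one whose opposite endomorphism algebra is $B$. A matrix is
similar to its transpose, so $A$ and $B$ are isomorphic to their opposites.
Hence $B\simeq\End_A(L)$ for a tilting right module $L$ of projective dimension
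at most one. Apply Theorem~\ref{thm:main}(3).
\end{proof}

Let $A=S_m(c,R)$, and let $x$ act on $V=R^{mn}$ as $c^{\oplus n}$. Then
$$
 S^A(n,d)=\End_{R[x]\wr\Sigma_d}(V^{\otimes d}).
$$
If $R$ is infinite, its modules are the homogeneous polynomial representations
of degree $d$ of $GL_n(A)$, the centralizer of $c^{\oplus n}$ in $GL(V)$. Thus
Theorem~\ref{thm:centralizer} compares the representations of different
centralizer groups.

\begin{example}
Let $c$ and $c'$ be nilpotent of Jordan types $(3,1)$ and $(3,2)$. Their
centralizer algebras $A$ and $B$ have dimensions $6$ and $9$, and they are
derived equivalent by \cite[Theorem~1.1]{LiXi}. The algebras $S^A(2,2)$ and
$S^B(2,2)$ have dimensions $300$ and $666$. They are linked by a tilting module
of projective dimension at most two. In characteristic two, each has five
simple modules, whereas $A\wr\Sigma_2$ has three.
\end{example}

\begin{remark}
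The hypothesis $n\geq d$ cannot be weakened. The algebras $A=R$ and $B=M_d(R)$
are Morita equivalent. For $n<d$, however, $S^A(n,d)=S^R(n,d)$ has fewer simple
modules than $S^B(n,d)=S^R(nd,d)$.
\end{remark}

\section{Blocks of symmetric groups}\label{sec:blocks}

The double that occurs in Turner's conjecture is defined with signs. In this
section, we relate it to a double without signs and then apply
Theorem~\ref{thm:main}.

Let $Q$ be a quiver of type $A_{p-1}$ in which every vertex is a source or a
sink. Put $\Lambda=\Z Q$ and $A=\Lambda\ltimes\Lambda^*$, where $\Lambda^*$ is
the $\Z$-dual. Declare the arrows and their duals to be odd. Then
$\cE=M_n(A)=\cE_0\oplus\cE_1$ is a superalgebra, where the subscripts denote
internal degrees. Form $\cE^{\otimes d}$ with the Koszul sign rule, both for the
product and for the action of $\Sigma_d$. Put
\begin{equation}\label{eq:super}
 D_Q(n,d)=\sum_{a+b=d}\Tr_{\Sigma_a}^{\Sigma_d}
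 \Bigl((\cE_0^{\otimes a})^{\Sigma_a}\otimes\cE_1^{\otimes b}\Bigr)
 \subseteq\cE^{\otimes d},
\end{equation}
where $\Tr$ is the sum over coset representatives. This subring is Turner's
zigzag double; see \cite[Sections~4 and~7]{EKdoubles}. We use the following
published result.

\begin{theorem}[see \cite{EKblocks} and \cite{ChuangRouquier}]\label{thm:EK}
Let $R$ have characteristic $p$, and let $n\geq w\geq1$. Every block of weight
$w$ of a symmetric group over $R$ is derived equivalent to the algebra
$R\otimes D_Q(n,w)$, with its parity forgotten.
\end{theorem}

The next proposition removes the signs by shifting some of the projective
modules. It is a form of Ringel duality for Schur algebras, whose relation to
derived functors is explained in \cite{Touze}.

\begin{proposition}\label{prop:signs}
For $n\geq d\geq1$, the algebras $D^{RQ}(n,d)$ and $R\otimes D_Q(n,d)$ are
derived equivalent.
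\end{proposition}

\begin{proof}
We use the construction of Section~\ref{sec:tilting} with $k=\Z$, $\Phi=D^d$
and the graded algebra $A$ above. Thus $R\otimes E=D^{RQ}(n,d)$. Write
$\Lambda=P\oplus P'$ according to the two types of vertices, in such a way that
the arrows span $\Hom_\Lambda(P,P')$. Put $X=(P[1]\oplus P')^n$. By
Proposition~\ref{prop:generation}, $JX$ generates $\Kb(\proj E)$. The complex
$\cA^\bullet(X,X)$ has zero differential, with arrows in degree $1$ and dual
arrows in degree $-1$. As a superalgebra, it is $\cE$.

\emph{Step 1. A ring homomorphism to $\cE^{\otimes d}$.}
Put $\cC=\cA(KX,KX)=\cC_0\oplus\cC_1$, split by internal degree, and
$$
 H=H^*\Tot D^d(\cC),\qquad M=H^*\Tot\cC^{\otimes d}.
$$
By \eqref{eq:hom}, $H$ is the graded endomorphism ring of $JX$. Likewise, $M$ is
the graded endomorphism ring of the complex $N((KX)^{\otimes d})$, extended to
$A^{\otimes d}$. The map \eqref{eq:theta} is monoidal, so it induces a
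homomorphism of graded rings $\theta_*:H\to M$.

The Eilenberg--Zilber shuffle map $X^{\otimes d}\to N((KX)^{\otimes d})$ is a
homotopy equivalence and is $\Sigma_d$-equivariant. It therefore gives an
equivariant isomorphism of graded rings $M\simeq\cE^{\otimes d}$. This
isomorphism preserves the internal degree of each tensor factor. Thus it
identifies
$$
 M_a:=H^*\Tot(\cC_0^{\otimes a}\otimes\cC_1^{\otimes b})
 \qquad\text{with}\qquad \cE_0^{\otimes a}\otimes\cE_1^{\otimes b}
 \qquad(a+b=d).
$$

\emph{Step 2. The image of $\theta_*$.}
We claim that $H$ is free over $\Z$ and that $\theta_*$ is injective with image
$\sum_a\Tr_{\Sigma_a}^{\Sigma_d}(M_a^{\Sigma_a})$. By
Proposition~\ref{prop:invariance}(1), this claim is unchanged if we modify
$\cC$ by elementary equivalences.

The normalized bicomplex of $\cC$ has zero differentials. Its part $\cC_0$ lies
in bidegrees $(r,s)=(0,0),(1,1),(1,0)$, and its part $\cC_1$ lies in bidegrees
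$(0,0),(1,1),(0,1)$. Let $W$ be the term in bidegree $(1,1)$. Consider the
bicomplex with copies of $W$ in bidegrees $(0,0)$, $(1,0)$ and $(1,1)$, in
which both maps to bidegree $(1,0)$ are identities. Its projections onto the
copies in bidegrees $(1,1)$ and $(0,0)$ are elementary equivalences. We may
therefore move $W$ to bidegree $(0,0)$. After this change, $\cC_0$ is constant
in the simplicial direction and $\cC_1$ is constant in the cosimplicial
direction.

Now $\cC_1=K(V\oplus V'[1])$ for free abelian groups $V$ and $V'$. The
simplicial algebra $\Sym K(V'[1])$ is the bar construction of $\Sym V'$. Its
homology algebra is $\operatorname{Tor}^{\Sym V'}(\Z,\Z)=\bigwedge V'$. Hence
$$
 H_*N(\cC_1^{\otimes b})=(V\oplus V'[1])^{\otimes b}\longrightarrow
 H_*N(\Sym^b\cC_1)=\bigoplus_i\Sym^{b-i}V\otimes\textstyle\bigwedge^iV'
$$
is the natural projection. It identifies the target with the
$\Sigma_b$-coinvariants of the source modulo torsion. The $\Z$-dual of $\cC_0$
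has the same form as $\cC_1$. Dualizing, we see that $H^*N(\Gamma^a\cC_0)$ is
free and maps isomorphically onto $H^*N(\cC_0^{\otimes a})^{\Sigma_a}$.

By the K\"unneth formula,
$$
 H=\bigoplus_{a+b=d}H^*N(\Gamma^a\cC_0)\otimes H_*N(\Sym^b\cC_1)
$$
is free. The composite
$$
 \Gamma^a\cC_0\otimes\cC_1^{\otimes b}\longrightarrow
 \Gamma^a\cC_0\otimes\Sym^b\cC_1\xrightarrow{\ \theta\ }\cC^{\otimes d}
$$
is $\Tr_{\Sigma_a}^{\Sigma_d}$. Its first map is surjective on cohomology, and
the cohomology of its source is $M_a^{\Sigma_a}$. This gives the stated image.
Finally, $\theta$ is a naturally split monomorphism after tensoring with
$\mathbb Q$. Since $H$ is torsion-free, $\theta_*$ is injective.

Comparison with \eqref{eq:super} now gives a graded ring isomorphism
$H\simeq D_Q(n,d)$.

\emph{Step 3. The tilting complex.}
Let $e\in\cE_0$ be the projection onto $P[1]^n$. Let $e_m\in D_Q(n,d)$ be the
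sum of all pure tensors with $m$ factors $e$ and $d-m$ factors $1-e$. These
orthogonal idempotents have degree zero and sum to one. They give a
decomposition $JX\simeq\bigoplus_{m=0}^dY_m$ in $\Kb(\proj E)$. The group
$e_{m'}\cE^{\otimes d}e_m$ lies in cohomological degree $m-m'$. Therefore
$Y=\bigoplus_mY_m[-m]$ is a tilting complex with $\End(Y)\simeq D_Q(n,d)$.

The bounded complex $\Hom_E^\bullet(Y,Y)$ consists of free abelian groups and
has free cohomology. Hence $R\otimes Y$ is a tilting complex over $R\otimes E$
with endomorphism algebra $R\otimes D_Q(n,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
By Theorem~\ref{thm:EK} and Proposition~\ref{prop:signs}, the block $\mathbf b$
is derived equivalent to $D^{RQ}(n,w)$. The algebras $RQ$ and $\Lambda_p$ are
path algebras of two orientations of $A_{p-1}$, so they are derived equivalent
by reflection functors. Part (1) follows from Theorem~\ref{thm:main}(2).

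For (2), put $C=\Lambda_p\ltimes\Lambda_p^*$. This is the path algebra of an
oriented cycle with $p-1$ vertices modulo the paths of length $p$. Hence
$C\simeq RG_p$. Let $e_{ij}$ be the matrix units, and put
$\xi=e_{11}*\cdots*e_{ww}$. Work first with the integral form of $C$, for which
$\theta$ embeds the double in $\Gamma^wM_n(C)$. The truncations of both rings
by $\xi$ are spanned by the elements
$$
 a_1e_{\sigma(1)1}*\cdots*a_we_{\sigma(w)w}\qquad(a_i\in C,\ \sigma\in\Sigma_w).
$$
These elements identify the common truncation with $C\wr\Sigma_w$. Base change
gives
$$
 \xi D^{\Lambda_p}(n,w)\xi\simeq(RG_p)\wr\Sigma_w=R[G_p\wr\Sigma_w].
$$
If $w<p$, then $w!$ is invertible, so $\theta$ identifies $D^{\Lambda_p}(n,w)$
with $S^C(n,w)$. Every tensor product of divided powers of total degree $w$ is
then a natural direct summand of the corresponding tensor product. Thus every
weight idempotent of $S^C(n,w)$ factors through $\xi$, and $\xi$ is full.
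\end{proof}

We close with two questions that the results above do not settle.

\begin{remark}
We do not prove a converse to Theorem~\ref{thm:main}. For a fixed $d\geq2$, we
do not know whether the derived category of $S^A(n,d)$ determines that of $A$,
even for centralizer matrix algebras.

For $w\geq p$, we do not claim that the double in Theorem~\ref{thm:blocks} is a
block of a finite group. It would be useful to describe $D^{\Lambda_p}(n,w)$
directly in terms of the $p$-local subgroups of the symmetric group.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BGMN} C. Barwick, S. Glasman, A. Mathew and T. Nikolaus,
\emph{$K$-theory and polynomial functors}, arXiv:2102.00936.

\bibitem{ChuangKessar} J. Chuang and R. Kessar, \emph{Symmetric groups, wreath
products, Morita equivalences, and Brou\'e's abelian defect group conjecture},
Bull. London Math. Soc. 34 (2002).

\bibitem{ChuangRouquier} J. Chuang and R. Rouquier, \emph{Derived equivalences
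for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167
(2008).

\bibitem{DoldPuppe} A. Dold and D. Puppe, \emph{Homologie nicht-additiver
Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961).

\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, II},
Ann. of Math. 60 (1954).

\bibitem{EKdoubles} A. Evseev and A. Kleshchev, \emph{Turner doubles and
generalized Schur algebras}, Adv. Math. 317 (2017).

\bibitem{EKblocks} A. Evseev and A. Kleshchev, \emph{Blocks of symmetric groups,
semicuspidal KLR algebras and zigzag Schur--Weyl duality}, Ann. of Math. 188
(2018).

\bibitem{HMZZ} J. Hu, X. Ma, J. Zhang and T. Zhao, \emph{Tilting realizations of
derived-equivalent centralizer matrix algebras}, arXiv:2608.21922.

\bibitem{Illusie} L. Illusie, \emph{Complexe cotangent et d\'eformations I},
Lecture Notes in Math. 239, Springer, 1971.

\bibitem{KM} A. Kleshchev and R. Muth, \emph{Schurifying quasi-hereditary
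algebras}, Proc. London Math. Soc. 125 (2022).

\bibitem{LiXi} X. Li and C. Xi, \emph{Derived and stable equivalences of
centralizer matrix algebras}, preprint.

\bibitem{Marcus} A. Marcus, \emph{On equivalences between blocks of group
algebras: reduction to the simple components}, J. Algebra 184 (1996).

\bibitem{Neeman} A. Neeman, \emph{The connection between the $K$-theory
localization theorem of Thomason, Trobaugh and Yao and the smashing
subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem{RickardMorita} J. Rickard, \emph{Morita theory for derived categories},
J. London Math. Soc. 39 (1989), 436--456.

\bibitem{RickardStable} J. Rickard, \emph{Derived categories and stable
equivalence}, J. Pure Appl. Algebra 61 (1989), 303--317.

\bibitem{Stelzig} J. Stelzig, \emph{On the structure of double complexes},
J. London Math. Soc. 104 (2021).

\bibitem{Touze} A. Touz\'e, \emph{Ringel duality and derivatives of non-additive
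functors}, J. Pure Appl. Algebra 217 (2013).

\bibitem{TurnerTilting} W. Turner, \emph{Tilting equivalences: from hereditary
algebras to symmetric groups}, J. Algebra 319 (2008).

\bibitem{TurnerRock} W. Turner, \emph{Rock blocks}, Mem. Amer. Math. Soc. 202
(2009).

\end{thebibliography}

\end{document}
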